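\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\inte}{int}

\title[The growth rate inequality on the two sphere]{The growth rate inequality on the two sphere: marked points, maps without folds and branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f:S^2\to S^2$ be continuous of degree $d$, with $|d|>1$, and write $N_nf$ for the number of fixed points of $f^n$, which may be infinite. We study the problem of deciding when
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\log N_nf\geq\log|d|.
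\end{equation}
As usual, $f$ {\em has the rate} if (\ref{rate}) holds. Continuity is not enough, as the map $(r,\theta)\mapsto(2r,2\theta)$ shows. Shub asked whether smoothness is enough \cite{shub,shub2}.

Rational maps have the rate, and $C^1$ maps have infinitely many periodic points \cite{ss}. The rate is known for $C^1$ maps preserving latitudes or longitudes \cite{ps,mis,gmn} and, by the recent work \cite{hms}, for $C^1$ maps preserving any foliation with finitely many singularities. It is also known for $C^1$ maps whose periodic orbits are isolated invariant sets \cite{hr}. For branched coverings there are results when the critical points form a cycle of period two \cite{iprx3}, when there is a completely invariant simply connected region with locally connected boundary \cite{bcs}, and for Thurston maps that are expanding \cite{li} or have parabolic orbifold \cite{thur}. See \cite{xavier} for a survey.

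Our starting point is the theorem of Honorato, Iglesias, Portela, Rovella, Valenzuela and Xavier \cite{hiprvx}: $f$ has the rate if it has two attracting fixed points $N,S$ and, with $A=S^2\setminus\{N,S\}$,
\begin{itemize}
\item[(L)] $f$ sends every loop in $f^{-1}(A)$ that is null-homotopic in $A$ to a loop that is null-homotopic in $A$.
\end{itemize}
We replace the two poles by an arbitrary finite set, and (L) by a numerical bound.

Let $g:S^2\to S^2$ be continuous, let $P$ be a set of $p$ points, $2\leq p<\infty$, and put $Y=S^2\setminus P$. The {\em holes} of a domain are the components of its complement. Let $U$ be a component of $g^{-1}(Y)$. A finite family $\K$ of holes of $U$ is {\em sufficient} if it includes every hole that meets $P$, and $g$ sends each loop of $U$ that is null-homotopic in $S^2\setminus\bigcup\K$ to a loop that is null-homotopic in $Y$. Let $e(U)$ be the least size of a sufficient family, or $\infty$ if there is none. With $x^+=\max\{x,0\}$, define
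$$\kappa(g,P)=\sum_U\,(e(U)-2)^+ .$$
For an open set $O$, let $\beta(O)$ be the sum of $(h-2)^+$ over its components, where $h$ is the number of holes of the component. Taking all the holes gives
\begin{equation}\label{beta}
\kappa(g,P)\leq\beta(g^{-1}(Y)).
\end{equation}
A point $a$ of period $m$ is {\em attracting} if $f^{mj}\to a$ uniformly on a neighborhood of $a$. We prove three theorems.\\

\noindent{\bf Theorem A.}
{\em Let $f:S^2\to S^2$ be continuous of degree $d$, $|d|>1$, and let $P$ be a set of $p\geq2$ points. Assume that for each periodic point in $P$, either the point is attracting or $f$ is $C^1$ near its orbit. If
\begin{equation}\label{hyp}
\liminf_{n\to\infty}\frac{\kappa(f^n,P)}{|d|^n}<p-1,
\end{equation}
then $f$ has the rate. If $P=\{N,S\}$, $f(P)\subset P$ and {\rm(L)} holds, then $\kappa(f^n,P)=0$ for all $n$, and $N_nf\geq|d^n+1|-2$ for all large $n$.}\\

\noindent{\bf Theorem B.}
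{\em Let $f:S^2\to S^2$ be a $C^1$ map of degree $d$, $|d|>1$, whose Jacobian is everywhere $\geq0$ or everywhere $\leq0$. Then for every $n\geq1$,
$$N_nf\geq|d^n+1|-(2|d|-2)\,n .$$
In particular, $f$ has the rate.}\\

\noindent{\bf Theorem C.}
{\em Let $f:S^2\to S^2$ be a branched covering of degree $d$, $|d|>1$. Then for every $n\geq1$,
$$N_nf\geq|d^n+1|-(2|d|-2)\,n-\sum_{x\in\fix(f^n)}\big(\deg(f^n,x)-1\big),$$
where $\deg(f^n,x)\geq1$ is the local degree. Moreover, $f$ has the rate unless there is a non-attracting fixed point $q$ with $f^{-1}(q)=\{q\}$.}\\

The theorem of \cite{hiprvx} is the case of Theorem A in which $p=2$, both points are attracting and fixed, and $\kappa=0$. In general $P$ need not be invariant, and no attractor is needed when $f$ is $C^1$. For instance, a $C^1$ map has the rate if there are two points $a\neq b$ and $\varepsilon>0$ with $\#f^{-n}(\{a,b\})\leq(1-\varepsilon)|d|^n$ for infinitely many $n$. The strict inequality (\ref{hyp}) cannot be relaxed to $\leq$, even for two attracting fixed points (Remark \ref{example}).

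Theorem B answers Shub's question for maps without folds, with no assumption on the dynamics or on the size of the critical set. Its bound is the one that Fatou's count of parabolic petals gives for rational maps. Theorem C assumes neither smoothness nor postcritical finiteness. It shows that a branched covering without the rate must be a topological polynomial. This applies in particular to Thurston maps with hyperbolic orbifold, which were not covered by \cite{thur}. We do not settle Shub's question in full: it remains open for maps whose Jacobian changes sign and which satisfy (\ref{hyp}) for no $P$.

All three results come from a single inequality, Theorem \ref{main}, which for a $C^1$ map $g$ of degree $D$ gives
$$\#\fix(g)\geq|(p-1)D+1|-\kappa(g,P)-p .$$
To prove it we regard $g(x)$ as a point of the hyperbolic surface $Y\setminus\{x\}$, which varies with $x$, and apply the argument of Milnor and Wood \cite{milnor,wood}. This way of bounding Euler classes of surface bundles goes back to Nielsen's action on the circle at infinity and to Morita \cite{morita}. The inequality is a topological relative of Kneser's degree inequality and of Yamanoi's second main theorem for moving targets \cite{yam}. The plan of first simplifying the map without creating periodic points is taken from \cite{hiprvx}.

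\section{Straightening near $P$}

In this section $g:S^2\to S^2$ is continuous, with finitely many fixed points. A {\em tip} is a point $b\in P$ with $g(b)\notin P$, and $t(g,P)$ is the number of tips. A fixed point $a$ is {\em contracting} if $|g(z)|<|z|$ for all small $z\neq0$ in some chart centered at $a$. This holds, for example, if $g$ is constant near $a$. The pair $(g,P)$ is {\em straight} if all fixed points in $P$ are contracting.

We give weights to points $a\in P$ as follows:
\begin{itemize}
\item $w(a)=0$ if $g(a)\in P\setminus\{a\}$, or if $a$ is a contracting fixed point;
\item $w(a)=1$ if $a$ is a tip, or if $a$ is fixed and $g$ is $C^1$ near $a$;
\item $w(a)=k$ if $a$ is fixed and $g$ is $z\mapsto z^k$, $k\geq1$, in suitable topological charts of the source and the target centered at $a$.
\end{itemize}
If several rules apply, we take the smallest value. The pair $(g,P)$ is {\em admissible} if every point of $P$ has a weight.

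\begin{lemma}\label{rankone}
Let $g$ be $C^1$ near a fixed point $a$, and let $Dg(a)$ have eigenvalues $0$ and $\lambda$, with $|\lambda|\geq1$. Then there is a homeomorphism $c$, supported in an arbitrarily small disc about $a$, such that $\#\fix(c\circ g)\leq\#\fix(g)$ and $c(a)\neq a$. Moreover, $a$ is joined to $c(a)$ by an arc $\sigma$ in that disc which contains no preimage of $a$ other than $a$. In particular, $c(a)$ is not fixed by $c\circ g$.
\end{lemma}

\begin{proof}
Take coordinates with $a=0$, $g=(g_1,g_2)$ and $Dg(0)=\mathrm{diag}(\lambda,0)$. Near $0$ the solutions of $g_2(x,y)=y$ form a $C^1$ graph $y=\eta(x)$, with $\eta(0)=\eta'(0)=0$. The function $u(x)=g_1(x,\eta(x))$ has $u'(0)=\lambda$, and $0$ is an isolated fixed point of it. Let $v$ be its local inverse.

For small $\varepsilon>0$, the points $\pm(\varepsilon,\varepsilon)$ are not on the graph of the monotone function $v$. So there is an increasing homeomorphism $b$ of $[-\varepsilon,\varepsilon]$ whose graph meets that of $v$ at most once, and not at the origin. On $Q=[-\varepsilon,\varepsilon]\times[-2\varepsilon,2\varepsilon]$ put
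$$c(x,y)=\big((1-\phi(y))x+\phi(y)b(x),\,y\big),$$
where $\phi$ is continuous with values in $[0,1]$, equals $1$ on $[-\varepsilon,\varepsilon]$ and vanishes at $\pm2\varepsilon$. Extend $c$ by the identity.

Outside $Q$, the maps $g$ and $c\circ g$ have the same fixed points. A fixed point of $c\circ g$ in $Q$ has the form $(x,\eta(x))$ with $b(u(x))=x=v(u(x))$, so there is at most one. Finally, $b(0)\neq0$, and $g_1(x,0)\neq0$ for small $x\neq0$. We take $\sigma$ to be the segment from $0$ to $(b(0),0)$.
\end{proof}

\begin{prop}\label{straight}
If $(g,P)$ is admissible, there is a straight pair $(g',P')$ with $\deg g'=\deg g$, $\#P'=p$, $\#\fix(g')\leq\#\fix(g)$ and
$$\kappa(g',P')+t(g',P')\leq\kappa(g,P)+\sum_{a\in P}w(a).$$
\end{prop}

\begin{proof}
We treat the non-contracting fixed points $a\in P$ one at a time. Each step replaces $a$ by a non-fixed point, which has weight at most $1$. It raises $\kappa$ by at most $w(a)-1$ and raises no other weight. At the end the total weight is the number of tips.

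If $g$ is $C^1$ near $a$, then either $Dg(a)$ is invertible, or it has eigenvalues $0$ and $\lambda$ with $|\lambda|\geq1$, because $|\lambda|<1$ would make $a$ contracting. In the invertible case $g$ is a local homeomorphism. So there are two cases.

{\em Case 1: Lemma \ref{rankone} applies.} Choose the support of $c$ small and pass to $(c\circ g,c(P))$. The set $g^{-1}(Y)$ does not change. One of its components, $U_0$, contains $\sigma\setminus\{a\}$ and hence $c(a)$. For every other component, $a$ and $c(a)$ lie in the same hole. So sufficient families remain sufficient, and $\kappa$ does not increase.

{\em Case 2: $g$ is $z\mapsto z^k$ near $a$.} Take closed discs $W$ and $\Delta$ about $a$, containing no other point of $P$, such that $g:W\to\Delta$ has this form. Let $\tau$ be a homeomorphism supported in a disc inside $\inte W\cap\inte\Delta$, such that $a'=\tau(a)$ is not fixed by $g$. Put $P'=\tau(P)$, and let $g'=g$ on $W$ and $g'=\tau\circ g$ outside $W$. Then $g'$ is continuous, is homotopic to $g$, and has the same fixed points.

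The set $g'^{-1}(P')$ is obtained from $g^{-1}(P)$ by replacing $a$ with the $k$ preimages of $a'$ in $W$. Thus the component $U_0$ containing $W\setminus\{a\}$ becomes a component $U_0'$, which contains $a'$. Given a sufficient family $\K$ for $U_0$, form $\K'$ by replacing the hole $\{a\}$ with these $k$ points. By van Kampen's theorem along $\partial W$, the kernel of $\pi_1(U_0')\to\pi_1(S^2\setminus\bigcup\K')$ is normally generated by loops of $U_0\setminus\inte W$ that are null-homotopic in $S^2\setminus\bigcup\K$. On these loops $g'=\tau\circ g$, so $\K'$ is sufficient. For every other component, $W$ lies in a single hole, and sufficient families remain sufficient. So $\kappa$ increases by at most $k-1$.
\end{proof}

Let $\Delta'\subset\inte\Delta$ be closed discs with $a\in\inte\Delta'$. A {\em collapse at $a$} is a continuous map $c$ that is the identity outside $\Delta$, sends $\Delta'$ to $a$, and maps $S^2\setminus\Delta'$ homeomorphically onto $S^2\setminus\{a\}$. If $g(a)=a$ and $g(\Delta)\subset\Delta'$, then $c\circ g$ is constant on $\Delta$ and $\fix(c\circ g)\subset\fix(g)$.

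\begin{lemma}\label{collapse}
If $c$ is a collapse at $a$ and $\Delta\cap P=\{a\}$, then $\kappa(c\circ g,P)\leq\kappa(g,P)+t(g,P)$.
\end{lemma}

\begin{proof}
We may assume $\kappa(g,P)<\infty$. Let $U$ be a component of $g^{-1}(Y)$, with a smallest sufficient family $\K$. Call the members of $\K$ and the points of $P\cap U$ {\em obstacles}, and let $m$ be their number. Let $U'\subset U$ be a component of $(c\circ g)^{-1}(Y)=g^{-1}(Y\setminus\Delta')$. The holes of $U'$ that contain an obstacle form a sufficient family for $c\circ g$, because $Y\setminus\Delta'\hookrightarrow Y$ is a homotopy equivalence.

Any finite number of the disjoint domains $U'$ separate the sphere in the pattern of a tree. In the subtree spanned by the obstacles, a domain $U'$ with $e(U')>2$ is a vertex of valence at least $e(U')$. This subtree has at most $m$ leaves, so
$$\sum_{U'\subset U}(e(U')-2)^+\leq(m-2)^+\leq(e(U)-2)^++\#(P\cap U).$$
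Sum over $U$, noting that the points of $P\cap g^{-1}(Y)$ are the tips.
\end{proof}

\section{Straightening a map without folds}

A $C^1$ map with Jacobian of one sign may crush open sets onto trees. We remove the parts of these trees that lead nowhere.

We use the following classical facts \cite{why}. A continuous map $f:S^2\to S^2$ factors as $f=L\circ m$, where $m:S^2\to M$ collapses each component of each fiber to a point and $L$ is light, that is, has totally disconnected fibers. The map $m$ is monotone: preimages of connected sets are connected. By Moore's theorem, $M$ is a locally connected continuum whose true cyclic elements are $2$-spheres, which we call {\em the spheres of $M$}. Every simple closed curve of $M$ lies in one of them, and two of them share at most one point. Let $B$ be a sphere of $M$, or a subcontinuum containing all the spheres. Then each component of $M\setminus B$ has exactly one boundary point, and sending each component to that point defines a continuous monotone retraction $r_B:M\to B$.

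We also use that dendrites have the fixed point property, Sto\"ilow's theorem that a light open map between spheres is a branched covering \cite{why}, and Hurewicz's theorem that a light map of a compact metric space does not lower dimension \cite{hw}.

\begin{prop}\label{hair}
Let $f$ be as in Theorem B. There are a continuous map $F:S^2\to S^2$ of degree $d$, an open set $Z$ of critical points of $f$, and a set $V$ of at most $2|d|-2$ points, such that:
\begin{enumerate}
\item[(a)] $F=f$ outside $Z$, and $F$ is locally constant on $Z$;
\item[(b)] $\#\fix(h\circ F)\leq\#\fix(h\circ f)$ for every continuous $h:S^2\to S^2$;
\item[(c)] $\beta(F^{-1}(O))\leq|d|\,\beta(O)$ for every open set $O\subset S^2\setminus V$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: $L$ is a branched covering on each sphere $\Sigma$ of $M$.} If $x$ is a regular point of $f$, then $m$ maps a neighborhood of $x$ homeomorphically onto an open subset of $M$, which lies in a single sphere. If that sphere is $\Sigma$, then $x$ is the only preimage of $m(x)$ under $r_\Sigma\circ m$. So the local degree of $m$ at $x$ is $\deg(r_\Sigma\circ m)$, which does not depend on $x$. Since the Jacobian has one sign, $L|_\Sigma$ has the same local degree, $1$ or $-1$, at all preimages of regular values of $f$.

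Let $z\in\Sigma$, let $\Delta$ be an open disc about $L(z)$, and let $G$ be the component of $\Sigma\cap L^{-1}(\Delta)$ containing $z$. By Hurewicz's theorem $L(G)$ has interior, so by Sard's theorem it contains a regular value of $f$. Hence the proper map $L:G\to\Delta$ has nonzero degree and is onto. As $L$ is light, $G$ shrinks to $z$ when $\Delta$ shrinks to $L(z)$. So $L|_\Sigma$ is open, and is therefore a branched covering, say with $d_\Sigma$ sheets. Counting preimages of a regular value gives $\sum_\Sigma d_\Sigma=|d|$. In particular, the number $r$ of spheres is finite.

{\em Step 2: definition of $F$.} Start with one sphere and add the others one at a time. Join each new sphere to the part already built by an arc, possibly reduced to a point, whose interior meets neither that part nor any sphere. This produces a continuum $M_0$, made of spheres and arcs in the pattern of a tree. Call the endpoints of the arcs {\em vertices}. There are at most $2r-2$ of them. Let $V$ consist of the images under $L$ of the vertices and of the branch points of the maps $L|_\Sigma$. Then
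$$\#V\leq2r-2+\sum_\Sigma(2d_\Sigma-2)=2|d|-2.$$
Put $F=L\circ r_{M_0}\circ m$ and $Z=m^{-1}(M\setminus M_0)$. Then (a) holds, and $Z$ contains no regular point. A regular value of $f$ has the same preimages under $F$ as under $f$, and the two maps agree near them. So $\deg F=d$.

{\em Step 3: proof of} (b). Outside $Z$ the two compositions agree. Let $T$ be a component of $M\setminus M_0$, with boundary point $z_0$. As $F$ is constant on $m^{-1}(T)$, the map $h\circ F$ has at most one fixed point there, and it has one only if $m(h(L(z_0)))\in T$. Suppose this is so. The closure $\overline T=T\cup\{z_0\}$ is a dendrite. Let $\rho:M\to\overline T$ be the retraction sending $M\setminus T$ to $z_0$. The self-map $\rho\circ m\circ h\circ L$ of $\overline T$ has a fixed point $z$, and $z\neq z_0$. Then $x=h(L(z))$ satisfies $m(x)=z$, so it is a fixed point of $h\circ f$ in $m^{-1}(T)$.

{\em Step 4: proof of} (c). Assume $\beta(O)<\infty$. Since $r_{M_0}\circ m$ is monotone, the components of $F^{-1}(O)$ are the preimages of the components $\Omega$ of $M_0\cap L^{-1}(O)$, and their holes are the preimages of the components of $M_0\setminus\Omega$. No $\Omega$ contains a vertex. So either $\Omega$ is an open arc and gives two holes, or it is a domain in a sphere $\Sigma$ and gives as many holes as it has in $\Sigma$. In the second case $\Omega$ is a finite covering of a component of $O$, and each component of $O$ is covered by $|d|$ sheets in all. A domain with $h$ holes has Euler characteristic $2-h$, and this is multiplicative under coverings. This proves (c).
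\end{proof}

\section{Index calculation}

Identify $S^2$ with the Riemann sphere so that $\infty\in P$. Then $Y\subset\C$. Put
$$E=\{(x,y)\in Y\times Y:x\neq y\}.$$
For $x\in Y$, the surface $Y_x=Y\setminus\{x\}$ has $p+1\geq3$ punctures, and we give it its complete hyperbolic metric. A {\em ray} at $(x,y)\in E$ is a geodesic half-line of $Y_x$ that starts at $y$ and converges to a puncture. Rays correspond to homotopy classes of paths in $Y_x$ from $y$ to a puncture. These classes can be continued along paths in $E$, so the rays form a covering space of $E$. Each ray has an initial direction $\theta\in\R/\Z$, its Euclidean angle divided by $2\pi$. Different rays at the same point have different directions.

The direction is continuous on this covering space. To see this, fix $x_0$ and a holomorphic universal covering $\pi:\D\to Y_{x_0}$. For $x$ near $x_0$, choose diffeomorphisms $h_x$ supported in a small disc of $Y$, depending smoothly on $x$, with $h_x(x_0)=x$ and $h_{x_0}=\mathrm{id}$. Let $w_x$ be the normalized quasiconformal self-map of $\D$ with the same Beltrami coefficient as $h_x\circ\pi$. By the Ahlfors--Bers theorem \cite{ab}, $w_x$ depends continuously on $x$, uniformly on $\overline\D$. So the holomorphic coverings $\pi_x=h_x\circ\pi\circ w_x^{-1}:\D\to Y_x$ vary continuously. So do their deck transformations and their parabolic fixed points, which are the images under $w_x$ of those of $\pi$. The continuity of $\theta$ follows.

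Let $\Lambda_{(x,y)}\subset\R$ be the set of real numbers that represent directions of rays at $(x,y)$. Following the rays and their directions along a path in $E$ gives a bijection between the sets $\Lambda$ at its ends, which depends only on the homotopy class of the path. It commutes with $s\mapsto s+1$. It is also increasing, because distinct elements move continuously and never meet.

Write $T_\ell$ for the bijection given by a loop $\ell$. We say that $\ell$ has {\em turning number} $k\in\Z$ if $T_\ell(s_0)=s_0+k$ for some $s_0\in\Lambda$. In that case $T_\ell-k$ preserves each set $\Lambda\cap[s_0+j,s_0+j+1)$, $j\in\Z$, so
\begin{equation}\label{less}
|T_\ell(s)-k-s|<1\qquad\text{for all }s\in\Lambda .
\end{equation}
Hence the turning number is unique when it exists. Its existence and value are invariant under free homotopy, and null-homotopic loops have turning number $0$. The next lemma is the Milnor--Wood inequality in the form we need.

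\begin{lemma}\label{mw}
Let $\ell_1,\dots,\ell_r$ be loops in $E$ with a common base point and turning numbers $k_1,\dots,k_r$. Suppose that their product is null-homotopic and that at most $\nu$ of them are not null-homotopic. Then $|k_1+\dots+k_r|\leq(\nu-2)^+$.
\end{lemma}

\begin{proof}
Discard the null-homotopic loops. If any remain, then $2\leq r\leq\nu$. Put $S_j=T_{\ell_j}-k_j$. Then $S_r\circ\dots\circ S_1$ is the translation by $-\sum k_j$. Evaluate it at a fixed point of $S_1$. By (\ref{less}), each of the other $r-1$ maps moves a point by less than $1$. So the integer $|\sum k_j|$ is less than $r-1$.
\end{proof}

Winding numbers about a point of $P$ are taken with the orientation of the sphere. Thus about $\infty$ they are computed in the coordinate $1/y$.

\begin{lemma}\label{turn}
Let $\ell(s)=(x(s),y(s))$ be a loop in $E$.
\begin{enumerate}
\item[(a)] If every segment $[x(s),y(s)]$ lies in $Y$, the turning number of $\ell$ is the winding number of $x-y$ about $0$.
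\item[(b)] Let $H$ be a closed disc about $a\in P$ that misses $P\setminus\{a\}$ and the loop $x$. If $y$ lies in $H\setminus\{a\}$ and winds $k$ times about $a$, the turning number of $\ell$ is $k$ when $a\neq\infty$, and $-k$ when $a=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a homotopy we can bring $y(s)$ as close as we wish to the puncture in question, which is $x(s)$ in (a) and $a$ in (b). The ray that runs straight into that puncture then returns to itself along $\ell$.

Divide $\D$ by the parabolic stabilizer of the cusp. The covering $\pi_x$ induces a holomorphic map of a punctured disc, which extends to the center with nonzero derivative and depends continuously on $x$, up to rotation. The straight rays are the images of the radii. So, uniformly along the loop, the direction of the straight ray is close to that of $x-y$ in (a), of $a-y$ in (b) when $a\neq\infty$, and of $y$ when $a=\infty$. The turning number is the winding number of this vector.
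\end{proof}

\section{Degree}

We now compare the sum of the turning numbers with the degree.

\begin{thm}\label{main}
Let $g:S^2\to S^2$ be continuous of degree $D$, and let $(g,P)$ be admissible, with $p\geq2$. Then
$$\#\fix(g)\geq|(p-1)D+1|-\kappa(g,P)-\sum_{a\in P}w(a).$$
\end{thm}

\begin{proof}
We may assume that $\fix(g)$ and $\kappa=\kappa(g,P)$ are finite. By Proposition \ref{straight} we may also assume that $(g,P)$ is straight, so that the total weight is $t=t(g,P)$. Let $s$ be the number of fixed points in $P$.

Choose disjoint closed discs $H_a$ about the points $a\in P$, containing no image of a tip, as follows. If $a$ is fixed, $H_a$ is a round disc in a chart in which $|g(z)|<|z|$ on $H_a\setminus\{a\}$. Otherwise $g(H_a)\cap H_a=\emptyset$. In both cases $H_a\setminus\{a\}$ contains no fixed point, and
\begin{equation}\label{radial}
\text{if $g(x)\in H_a\setminus\{a\}$, then $x$ is not on the radial segment from $g(x)$ to $a$.}
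\end{equation}

The compact set $K=g^{-1}(S^2\setminus\bigcup_a\inte H_a)$ contains the tips and the fixed points outside $P$. It meets finitely many components $U_i$ of $g^{-1}(Y)$. Choose compact connected surfaces $\Sigma_i\subset U_i$, bounded by finitely many disjoint Jordan curves, with $K\cap U_i\subset\inte\Sigma_i$. Remove from $\Sigma_i$ small open discs about its $n_i$ fixed points and its $t_i$ tips. The map $x\mapsto(x,g(x))$ sends the remaining planar surface into $E$. Orient each of its boundary curves $\gamma$ as the boundary of the complementary disc $B_\gamma$, and let $\ell_\gamma$ be the image loop. For each $i$, these loops, suitably ordered and joined to a base point, have null-homotopic product. They are of three kinds.

{\em Curves about fixed points.} By Lemma \ref{turn}(a), the turning number is the fixed point index. Contracting fixed points have index $1$. So, by the Lefschetz formula, these turning numbers add up over all $i$ to $1+D-s$.

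{\em Curves about tips.} Here $g(\gamma)$ lies in a small disc of $Y$ away from $B_\gamma$. We can shrink it to a point and then move that point, avoiding $\overline{B_\gamma}$, close to another point of $P$. By Lemma \ref{turn}(b), the turning number is $0$.

{\em Boundary curves of $\Sigma_i$.} Such a curve lies in $Y$, and $g(\gamma)\subset H_a\setminus\{a\}$ for some $a$. By (\ref{radial}), we can push $g(\gamma)$ radially into a smaller disc about $a$ that misses $\gamma$, and this is a homotopy in $E$. So Lemma \ref{turn}(b) applies. For each $a$, the curves with image in $H_a$ bound the part of $S^2\setminus\bigcup_i\Sigma_i$ that is mapped into $H_a$, and this part contains $g^{-1}(a)$. Hence the winding numbers of their images about $a$ add up to $D$. The turning numbers of the third kind therefore add up to $(p-1)D-D$.

The sum of all the turning numbers is thus $(p-1)D+1-s$.

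At most $e(U_i)$ loops of the third kind on $\Sigma_i$ fail to be null-homotopic. Indeed, take a smallest sufficient family for $U_i$. Each of its members lies in a single disc $B_\gamma$. If $B_\gamma$ contains none of them, then $\overline{B_\gamma}\subset Y$, and $g(\gamma)$ is null-homotopic in $Y$. As $p\geq2$, it is also null-homotopic in $H_a\setminus\{a\}$. Push it radially into a disc about $a$ that misses $\overline{B_\gamma}$, contract it there without crossing $a$, and then contract $\gamma$ in $\overline{B_\gamma}$. This contracts $\ell_\gamma$ in $E$.

Applying Lemma \ref{mw} to each $i$ and adding, we obtain
$$|(p-1)D+1-s|\leq\sum_i\big(e(U_i)+n_i+t_i-2\big)^+\leq\kappa+(\#\fix(g)-s)+t .$$
Since $|(p-1)D+1|\leq|(p-1)D+1-s|+s$, the theorem follows.
\end{proof}

For $D\neq0$ and $p\geq2$ we have $|(p-1)D+1|-(p-2)|D|=|D+1|$. So for an admissible pair,
\begin{equation}\label{cover}
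\kappa(g,P)\leq(p-2)|D|\quad\Longrightarrow\quad\#\fix(g)\geq|D+1|-\sum_{a\in P}w(a).
\end{equation}

\section{Proofs}

There is nothing to prove for those $n$ with $N_nf=\infty$, and one such $n$ gives the rate. So below we assume that $N_nf$ is finite.

\begin{proof}[Proof of Theorem A]
About each attracting periodic point $a\in P$, of period $m$, choose a closed disc $\Delta_a$ on which $f^{mj}\to a$ uniformly. Take these discs disjoint, with $\Delta_a\cap P=\{a\}$, and fix a collapse at $a$ supported in $\Delta_a$. Given $n$, let $c$ be the composition of the collapses at those attracting points of $P$ that are fixed by $f^n$, and put $g=c\circ f^n$.

For large $n$, the map $g$ is constant near each of these points, and $\#\fix(g)\leq N_nf$. It is $C^1$ near its other fixed points in $P$. So $(g,P)$ is admissible, with weights at most $1$. A collapse creates no tips, so Lemma \ref{collapse} gives $\kappa(g,P)\leq\kappa(f^n,P)+p\,t(f^n,P)$. By Theorem \ref{main},
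$$N_nf\geq|(p-1)d^n+1|-\kappa(f^n,P)-p\,t(f^n,P)-p .$$
Since $t(f^n,P)\leq p$, condition (\ref{hyp}) gives the rate.

Now let $P=\{N,S\}$, with $f(P)\subset P$, and assume (L). Then $t(f^n,P)=0$. The sets $f^{-n}(A)$ decrease with $n$, so (L) holds for $f^n$ by induction. For each component of $f^{-n}(A)$, the holes containing $N$ and $S$ therefore form a sufficient family. So $\kappa(f^n,P)=0$, and the displayed inequality becomes $N_nf\geq|d^n+1|-2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $F$, $Z$ and $V$ from Proposition \ref{hair}. Choose a set
$$P\supset V\cup F(V)\cup\dots\cup F^{n-1}(V),\qquad 2\leq p\leq(2|d|-2)n .$$
For each $a\in P$ that is fixed by $f^n$ and at which $Df^n$ is singular, with eigenvalues $0$ and $\lambda$, define a map $c_a$ as follows. If $|\lambda|\geq1$, it is the homeomorphism of Lemma \ref{rankone} for $f^n$. If $|\lambda|<1$, it is a radial collapse with $|c_a(z)|\leq|z|$, in a chart in which $|f^n(z)|<|z|$ for small $z\neq0$. Take the supports small, disjoint and away from the other points of $P$. Let $c$ be the composition of the $c_a$. Then $\#\fix(c\circ f^n)\leq N_nf$.

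Put $g=c\circ F^n$ and $P'=c(P)$. A cyclic permutation of the factors of a composition does not change its number of fixed points. So Proposition \ref{hair}(b) lets us replace the factors $F$ by $f$ one at a time, which gives
$$\#\fix(g)\leq\#\fix(c\circ f^n)\leq N_nf .$$

The set $O=c^{-1}(S^2\setminus P')$ is the complement of $p$ disjoint points and closed discs, whose union contains $P$. So $\beta(O)=p-2$, and $F^{-j}(O)$ misses $V$ for $0\leq j<n$. By (\ref{beta}) and $n$ applications of Proposition \ref{hair}(c),
$$\kappa(g,P')\leq\beta(F^{-n}(O))\leq(p-2)|d|^n .$$

It remains to check that all weights exist and are at most $1$. Let $a'=c(a)$, with $a\in P$, be fixed by $g$. If $F^j(a')\in Z$ for some $j<n$, then $g$ is constant near $a'$. Otherwise $F^n(a')=f^n(a')$, so $a'$ is fixed by $c\circ f^n$. By Lemma \ref{rankone}, $c_a$ is then not a homeomorphism, which leaves two possibilities.
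\begin{itemize}
\item The map $c_a$ is a collapse. Then $a'=a=F^n(a)$, and $g$ is constant near $a$.
\item No $c_a$ was defined. Then $a'=a=f^n(a)$ and $Df^n(a)$ is invertible. The orbit of $a$ consists of regular points, near which $F=f$. So $g=f^n$ near $a$, and $w(a)\leq1$.
\end{itemize}
Now (\ref{cover}) gives $N_nf\geq|d^n+1|-p$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $P$ be the set of critical values of $f^n$. Then $2\leq p\leq(2|d|-2)n$. The map $f^n$ is a covering over $Y$, so $\kappa(f^n,P)\leq(p-2)|d|^n$ by (\ref{beta}). The pair is admissible, with total weight at most $p+\sum_{x\in\fix(f^n)}(\deg(f^n,x)-1)$. The first assertion follows from (\ref{cover}).

Now suppose that every fixed point $q$ with $f^{-1}(q)=\{q\}$ is attracting. There are at most two such points. Let $c$ be the composition of collapses at them, supported in small disjoint discs, or the identity if there are none. Let $n$ be a large prime and put $g=c\circ f^n$. Then $g$ is constant on these discs, and $\#\fix(g)\leq N_nf$. Let $P'$ consist of the images under $c$ of the critical values of $f^n$, with one point added if necessary so that $p'=\#P'\geq2$. Then $p'\leq(2|d|-2)n$. The map $f^n$ is a covering over $c^{-1}(S^2\setminus P')$, so $\kappa(g,P')\leq(p'-2)|d|^n$.

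The points $q$ have weight $0$. Near any other fixed point $a\in P'$ we have $g=f^n$. If $\deg(f^n,a)>1$, the cycle of $a$ contains a critical point of $f$. As $n$ is a prime larger than the periods of all periodic critical points, $a$ is then a fixed critical point of $f$. Its local degree for $f$ is at most $|d|-1$, since $f^{-1}(a)\neq\{a\}$. So (\ref{cover}) gives
$$N_nf\geq|d^n+1|-(2|d|-2)\big(n+(|d|-1)^n\big)$$
for all large primes $n$, and $f$ has the rate.
\end{proof}

\begin{rk}\label{example}\rm
Let $d\geq2$. Choose a covering $b$ of $\R/\Z$ of degree $d$, with $b(\theta)=\theta/2$ on a closed interval $I$ centered at $0$. Choose a continuous $\phi:\R/\Z\to[0,1]$ that equals $1$ near $0$ and vanishes outside $I$. Let $u$ be an increasing homeomorphism of $[0,\infty]$ that equals $r/2$ near $0$ and $\infty$, whose fixed points are $0,1,2,\infty$, and for which $2$ is attracting. In polar coordinates, put
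$$f(r,\theta)=\big(\phi(\theta)u(r)+(1-\phi(\theta))\,r/2,\ b(\theta)\big).$$
This is a branched covering of degree $d$. A cycle of $b$ other than $\{0\}$ avoids $I$, and along it $r$ is halved at each step. So $f$ has exactly four periodic points.

The origin and $(2,0)$ are attracting fixed points. If $P$ consists of these two, then $\#f^{-n}(P)=d^n+1$, so $\kappa(f^n,P)\leq d^n-1$. Thus (\ref{hyp}) cannot be weakened to a non-strict inequality, and (L) cannot simply be omitted from the theorem of \cite{hiprvx}. With $q=\infty$, the example also shows that the exception in Theorem C does occur.
\end{rk}

\begin{rk}\rm
If $c$ is the root of a hyperbolic component of period $n$ of the Mandelbrot set, then $f(z)=z^2+c$ has $N_nf=2^n+1-n$. So a bound as in Theorem B that depends only on $d$ and $n$ must have an error term of order $n$.
\end{rk}

\end{document}
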